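\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cR}{\mathcal R}
\newcommand{\fM}{\mathfrak M}
\newcommand{\MI}{\mathbf I}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\gr}{graph}

\title{The leading error term in periodic homogenization of Hamilton--Jacobi equations with supercritical viscosity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

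\begin{abstract}
We identify the leading term of the error in the periodic homogenization of
\[
\partial_tu_\eps+H(x/\eps,Du_\eps)=\eps^\sigma\Delta u_\eps,\qquad 1<\sigma<2,
\]
for Tonelli Hamiltonians in every dimension. After adding a typical potential to $H$ and a typical linear function to the datum, $\eps^{1-\sigma}(u_\eps-u)$ converges almost everywhere. The limit is $t$ times the mean trace of the Green bundle over a Mather measure. For mechanical Hamiltonians this mean is the sum of the positive Lyapunov exponents. No hyperbolicity is assumed. In particular, the viscous effective Hamiltonian is differentiable at zero viscosity for typical potentials. We also give two-sided bounds valid for all Tonelli Hamiltonians, and show that the formula can fail in exceptional cases.
\end{abstract}
\maketitle

\section{Introduction}

Given a Lipschitz function $\varphi$ on $\R^n$ and $\eps,\nu\in(0,1]$, let $u_\eps$ solve
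\begin{equation}\label{eq:main}
\left\{\begin{aligned}
&\partial_tu_\eps+H(x/\eps,Du_\eps)=\eps\nu\Delta u_\eps,\quad (x,t)\in\R^n\times(0,\infty),\\
&u_\eps(x,0)=\varphi(x).
\end{aligned}\right.
\end{equation}
The supercritical viscosity $\eps^\sigma$, $\sigma>1$, corresponds to $\nu=\eps^{\sigma-1}$. We assume that $H=H(y,p)$ satisfies
\begin{itemize}
\item[$(\cC_1)$] $H\in C^3(\Omega)$, where $\Omega:=\T^n\times\R^n$;
\item[$(\cC_2)$] $H_{pp}\ge\theta I$ for some $\theta>0$, and $D^2H$ is bounded.
\end{itemize}
Every $C^3$ Tonelli Hamiltonian satisfies $(\cC_2)$ after a modification for large $|p|$, which does not affect solutions with uniformly bounded gradients. For $\nu\ge0$, let $\overline H_\nu(p)$ be the unique constant for which the cell problem
\begin{equation}\label{eq:cell}
H(y,p+Dv)=\nu\Delta v+\overline H_\nu(p),\qquad y\in\T^n,
\end{equation}
has a solution, and put $\overline H:=\overline H_0$. As $\eps,\nu\to0$, $u_\eps$ tends to the solution $u$ of
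\[
\partial_tu+\overline H(Du)=0,\qquad u(\cdot,0)=\varphi .
\]
Liu, Wang and Zhang \cite{LWZ} proved that the error is $O(\eps^{\min\{\sigma-1,1\}})$, and that the pendulum attains this order. Our aim is to compute its leading term in the whole regime where the viscous part of this bound dominates:
\begin{equation}\label{eq:regime}
\nu\to0,\qquad \eps/\nu\to0 .
\end{equation}
For power laws this is the range $1<\sigma<2$. Unless stated otherwise, limits refer to \eqref{eq:regime}.

Work on quantitative homogenization has mostly concerned the order of the error. For first-order equations it is $O(\eps^{1/3})$ in general \cite{CDI} and $O(\eps)$ under convexity \cite{TY}. For $\sigma=1$ it is $O(\eps^{1/2})$ in general \cite{QSTY} and $O(\eps|\log\eps|)$ for mechanical Hamiltonians \cite{LTY}.

For affine data, our question asks for the derivative of $\nu\mapsto\overline H_\nu(p)$ at $\nu=0$. The bound $|\overline H_\nu-\overline H|\le C\nu$ appears in \cite{Ev04} for mechanical Hamiltonians. Tu and Zhang \cite{TZ} proved it for Tonelli Hamiltonians, together with differentiability at positive $\nu$. The first-order behavior at $\nu=0$ is understood when the Aubry set consists of finitely many hyperbolic equilibria or periodic orbits, where it governs the selection of a weak KAM solution \cite{AIPS,Bes,GS,MNT}. The closest work on more complicated dynamics is due to Anantharaman \cite{An}. In a mechanical setting and under nondegeneracy assumptions, she showed that the limits of the viscous invariant measures obey a variational principle involving entropy and Lyapunov exponents. We know of no earlier first-order formula without a hypothesis on the minimizing dynamics. It is not known whether the hyperbolic periodic case is generic in high regularity and arbitrary dimension; this is a form of Ma\~n\'e's conjecture \cite{Man}.

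\subsection{Main result}
Let $L$ and $\overline L$ be the Legendre transforms of $H$ and $\overline H$. A probability measure $m$ on $\Omega$ is \emph{closed}, written $m\in\cC$, if $\int|p|^2dm<\infty$ and $\int H_p\cdot Df\,dm=0$ for all $f\in C^1(\T^n)$. Put
\[
\rho(m):=\int H_p\,dm,\qquad A(m):=\int L(y,H_p(y,p))\,dm .
\]
Then $\overline L(q)=\min\{A(m):m\in\cC,\ \rho(m)=q\}$. The minimizers are the \emph{Mather measures}. They are compactly supported, invariant under the Hamiltonian flow, and carried by minimizing orbits \cite{Mat,Man,FS}. The Hopf--Lax formula thus reads
\begin{equation}\label{eq:HL}
u(x,t)=\min_{m\in\cC}J(m),\qquad J(m):=tA(m)+\varphi(x-t\rho(m)).
\end{equation}
Its set of minimizers, denoted by $\fM(x,t)$, consists of Mather measures.

Along a minimizing orbit, transport the vertical space $\{0\}\times\R^n$ by the linearized flow from the remote past, or from the remote future. The two limits are the \emph{Green bundles}. They are the graphs of symmetric matrices $G_+$ and $G_-$ respectively, and $G_-\le G_+$ (see subsection \ref{s:green}).

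A subset of a separable Banach space is \emph{prevalent} \cite{HSY} if it contains a Borel set all of whose translates have full measure for one compactly supported probability measure. This is the usual substitute for ``almost every'' in infinite dimension.

\begin{thm}\label{thm:1}
Assume $(\cC_1)$--$(\cC_2)$. Let $\varphi$ be Lipschitz and let $r\ge3$ be an integer. For a prevalent set of $(V,\ell)\in C^r(\T^n)\times\R^n$, the following holds when $H$ is replaced by $H+V(y)$ and $\varphi$ by $\varphi+\ell\cdot x$. For almost every $(x,t)$, the set $\fM(x,t)$ has a single element $\mu_{x,t}$, and
\begin{equation}\label{eq:formula}
\lim\frac{u_\eps(x,t)-u(x,t)}{\nu}=t\int_\Omega\tr G_+\,d\mu_{x,t}.
\end{equation}
The limit also holds in $L^q_{\rm loc}$ for all $q<\infty$. If $\varphi$ is convex, the same is true with $\ell=0$ for a prevalent set of $V\in C^r(\T^n)$.
\end{thm}

For $H=\frac12|p|^2+V(y)$ and $1<\sigma<2$, the formula becomes
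\begin{equation}\label{eq:mech}
u_\eps(x,t)=u(x,t)+\eps^{\sigma-1}\,t\int_\Omega\sum_{\lambda_i>0}\lambda_i\;d\mu_{x,t}+o(\eps^{\sigma-1}),
\end{equation}
where the $\lambda_i$ are the Lyapunov exponents, counted with multiplicity. So, typically, the rate of \cite{LWZ} is attained at a point exactly when its Mather measure has a nonzero exponent.

\begin{cor}\label{cor}
Assume $(\cC_1)$--$(\cC_2)$, and fix $p\in\R^n$ and an integer $r\ge3$. For a prevalent set of $V\in C^r(\T^n)$, the Hamiltonian $H+V$ has a unique Mather measure $\mu_p$ of cohomology $p$, and
\[
\overline H_\nu(p)=\overline H(p)-\nu\int_\Omega\tr G_+\,d\mu_p+o(\nu)\qquad\text{as }\nu\to0 .
\]
\end{cor}

Exceptions do occur, even when $H$ is analytic and the Mather measure is unique and hyperbolic.

\begin{thm}\label{thm:pend}
Let $H=\frac12p^2+\cos y-1$ on $\R/2\pi\Z\times\R$, and let $\varphi(x)=p_0x$ with $0\le p_0\le4/\pi$. Then $\fM(x,t)=\{\delta_{(0,0)}\}$ and $G_\pm(0,0)=\pm1$, while
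\[
\lim\frac{u_\eps(x,t)-u(x,t)}{\nu}=\begin{cases}t,&p_0<4/\pi,\\ 0,&p_0=4/\pi.\end{cases}
\]
\end{thm}

\begin{rmk}
\begin{itemize}
\item[(i)] We prove \eqref{eq:formula} at every point where the \L ojasiewicz-type inequality \eqref{eq:stable} holds. The perturbation $(V,\ell)$ serves only to obtain that inequality.
\item[(ii)] The measure $\mu_{x,t}$ need not be ergodic, and it may have any number of zero exponents. The Green bundles need not be continuous, and no Hopf--Cole transformation is used.
\item[(iii)] The prevalent set depends on $\varphi$. The proof does not cover $r=\infty$, and it gives no rate for the remainder.
\end{itemize}
\end{rmk}

Without any perturbation, the error is still confined by the two Green bundles.

\begin{thm}[Arbitrary Hamiltonian]\label{thm:all}
Assume $(\cC_1)$--$(\cC_2)$ and let $\varphi$ be Lipschitz. For all $x\in\R^n$ and $t>0$,
\[
t\inf_{m\in\fM(x,t)}\int\tr G_-\,dm\le\liminf\frac{(u_\eps-u)(x,t)}{\nu}\le\limsup\frac{(u_\eps-u)(x,t)}{\nu}\le t\sup_{m\in\fM(x,t)}\int\tr G_+\,dm .
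\]
\end{thm}

The error is an average of the Laplacian of the solution along the optimal diffusion. The main task is to show that the Hessian aligns with $G_+$. If it did not, the noise would have an unstable component, and the future of the trajectory would reveal information about the noise at a positive rate. We show that, on the contrary, the trajectory can be described to a precision polynomial in $\nu$ at an arbitrarily small information rate.

Several ingredients have precedents. The representation of the error and the $L^2$ bound on the Hessian come from Evans' adjoint method \cite{Ev10}, used in this way in \cite{TZ}. That typical optimizing measures have low complexity is a principle of ergodic optimization \cite{BQ,Mor08,HKL}, where prevalent uniqueness has been derived from convexity of the optimal value \cite{Mor21}. Our passage through logarithmic times is in the spirit of the avalanche principle \cite{GSc}.

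\medskip
\noindent{\bf Organization of the paper.} Section \ref{s2} collects the a priori estimates and reduces Theorem \ref{thm:1} to a deterministic statement, Theorem \ref{thm:2}. Section \ref{s3} proves Theorems \ref{thm:all} and \ref{thm:2}. Section \ref{s4} treats the pendulum. The prevalence of \eqref{eq:stable} is proved in Appendix \ref{app}.

\section{Preliminary and setting}\label{s2}

\subsection{Mollification and gradient estimate}
By $(\cC_2)$, $D^2L$ is bounded and the map $(y,p)\mapsto(y,H_p)$ is bi-Lipschitz. Let $\phi$ be the convolution of $y\mapsto\varphi(\eps y)/\eps$ with a fixed mollifier. Its derivatives of each positive order are bounded uniformly in $\eps$. For $\nu\in[0,1]$, let $w=w^\nu$ solve
\begin{equation}\label{eq:w}
\partial_sw+H(y,Dw)=\nu\Delta w,\qquad w(\cdot,0)=\phi .
\end{equation}
For fixed $\nu>0$, Schauder theory shows that $D^2w$ is of class $C^{2,1}$, and is bounded together with these derivatives on bounded time intervals. Also, $w^\nu\to w^0$ locally uniformly as $\nu\to0$.

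\begin{lem}\label{lem:grad}
For $\nu\in(0,1]$ we have $|\partial_sw|+|Dw|+\nu|\Delta w|\le M$, with $M$ depending only on $H$ and $\|D\varphi\|_\infty$.
\end{lem}
\begin{proof}
The functions $\phi\pm Cs$ are a supersolution and a subsolution. Comparing $w$ with its time translates therefore gives $|\partial_sw|\le C$. Next we argue as in \cite[Lemma 3.2]{LWZ}. In the formula
\begin{equation}\label{eq:control}
w(y,s)=\inf_v\E\Big[\int_0^sL(X_r,v_r)\,dr+\phi(X_s)\Big],\quad dX=-v\,dr+\sqrt{2\nu}\,dB,\quad X_0=y,
\end{equation}
shift an optimal path by $\pm(1-r)_+\xi$ if $s\ge1$, and by $\pm\xi$ if $s<1$. Since $D^2L$ and $D^2\phi$ are bounded, this gives $D^2w\le CI$. Equation \eqref{eq:w} then bounds $H(y,Dw)$ from above. This bounds $|Dw|$, and then $\nu|\Delta w|$.
\end{proof}

Tran and Yu \cite{TY} proved that, for convex coercive periodic $H$ and Lipschitz data, the solution of \eqref{eq:main} with $\nu=0$ is within $C\eps$ of $u$. (By finite speed of propagation, the datum need not be bounded.) Fix $(x,t)$, and set $y_0:=x/\eps$ and $T:=\lfloor t/\eps\rfloor$. Their theorem, the comparison principle and Lemma \ref{lem:grad} give
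\begin{equation}\label{eq:rescale}
u_\eps(x,t)=\eps w^\nu(y_0,T)+O(\eps),\qquad u(x,t)=\eps w^0(y_0,T)+O(\eps).
\end{equation}
In the regime \eqref{eq:regime} we have $\nu T\to\infty$.

\subsection{Optimal control formula}
The optimal diffusion in \eqref{eq:control} for $w(y_0,T)$ is given by
\[
dX_s=-H_p(X_s,P_s)\,ds+\sqrt{2\nu}\,dB_s,\qquad X_0=y_0,\qquad P_s:=Dw(X_s,T-s).
\]
Put $Z_s:=(X_s,P_s)$ and $S_s:=D^2w(X_s,T-s)$. For $s>T$ we set $Z_s=Z_T$ and $S_s=0$. We also regard $Z$ as a path in $\Omega$, where $|z-z'|$ denotes the distance.

Let $\psi_s$ be the flow of $F:=(-H_p,H_y)$, which is the Hamiltonian flow run backward. Fix $\beta\ge1$ with $|DF|\le\beta$. Differentiating \eqref{eq:w} and using It\^o's formula, we get on $[0,T]$
\begin{align}
dZ_s&=F(Z_s)\,ds+\sqrt{2\nu}\,dN_s,& N_s&:=\int_0^s\binom{I}{S_r}dB_r,\label{eq:Z}\\
dS_s&=\cR(Z_s,S_s)\,ds+d(\text{martingale}),&\cR(z,S)&:=H_{yy}+H_{yp}S+SH_{py}+SH_{pp}S.\label{eq:S}
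\end{align}
Let $\tau$ be uniformly distributed on $[0,T]$ and independent of $B$.

\begin{lem}\label{lem:adj}
For every $s\ge0$,
\[
\E|S_{\tau+s}|^2\le C\big(1+(\nu T)^{-1}\big).
\]
Moreover $\partial_\nu w^\nu(y_0,T)=T\,k(\eps,\nu)$, where $k(\eps,\nu):=\E\tr S_\tau$.
\end{lem}
\begin{proof}
We have $\tr\cR(z,S)\ge\frac\theta2|S|^2-C$, $\tr S_T\le C$ and $|\tr S_0|\le M/\nu$. So \eqref{eq:S} gives $\E\int_0^T|S|^2ds\le C(T+1/\nu)$, which is the first claim. The function $f=\partial_\nu w^\nu$ solves
\[
\partial_sf+H_p(y,Dw)\cdot Df-\nu\Delta f=\Delta w,\qquad f(\cdot,0)=0.
\]
It\^o's formula gives the second claim.
\end{proof}

Together with \eqref{eq:rescale}, this yields
\begin{equation}\label{eq:rep}
(u_\eps-u)(x,t)=\eps T\nu\int_0^1k(\eps,\vartheta\nu)\,d\vartheta+O(\eps),\qquad|k(\eps,\vartheta\nu)|\le C\big(1+(\vartheta\nu T)^{-1/2}\big).
\end{equation}
In particular we recover the estimate of \cite{LWZ}, with $C$ independent of $(x,t)$:
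\begin{equation}\label{eq:rate}
|u_\eps-u|(x,t)\le C(\nu t+\eps).
\end{equation}
For each fixed $\vartheta$, the pair $(\eps,\vartheta\nu)$ is again in the regime \eqref{eq:regime}. By \eqref{eq:rep} and Fatou's lemma, it therefore suffices to study the limit points of $k(\eps,\nu)$. From now on, constants may depend on $(x,t)$, and $\nu T\ge1$.

\subsection{Green bundles}\label{s:green}
A \emph{Jacobi field} along $s\mapsto\psi_sz$ is a solution of
\begin{equation}\label{eq:jac}
\dot\xi=-H_{py}\xi-H_{pp}\eta,\qquad\dot\eta=H_{yy}\xi+H_{yp}\eta .
\end{equation}
A minimizing orbit has no conjugate points. So for $s\ne0$ there is a symmetric matrix $G_s(z)$ such that $\xi(s)=0$ if and only if $\eta(0)=G_s(z)\xi(0)$. The limits $G_\pm:=\lim_{s\to\pm\infty}G_s$ exist, are Borel and locally bounded, and have invariant graphs \cite{CI}.

Let $\mu$ be a compactly supported average of Mather measures. By Oseledets' theorem \cite{BP}, at $\mu$-a.e.\ $z$ the space $\R^{2n}$ splits into Lyapunov spaces for $\psi$. Their exponents $\lambda_i$ and projections $\Pi_i$ satisfy
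\begin{equation}\label{eq:osel}
|\Pi_i(z)D\psi_s(z)^{-1}|\le e^{-\lambda_is+o(|s|)},\qquad s\to\pm\infty .
\end{equation}
Group these spaces by the sign of the exponent as $E^s\oplus E^c\oplus E^u$, and let $\Pi:=\sum_{\lambda_i>0}\Pi_i$. Then $\ker\Pi=E^s\oplus E^c$ is the symplectic orthogonal of $E^s$.

We use the following result of Arnaud \cite[Theorem 2 and the remark after Proposition 3]{Ar}, stated here for the reversed flow $\psi$. At $\mu$-a.e.\ point,
\begin{equation}\label{eq:arnaud}
\gr G_+=E^s\oplus(\gr G_+\cap\gr G_-),\qquad\gr G_+\cap\gr G_-\subset E^c .
\end{equation}
She states it for ergodic measures, and the general case follows by ergodic decomposition. At an equilibrium it is the classical description of the extremal solutions of the algebraic Riccati equation \cite{Wi}. Liouville's formula on $\gr G_+$ gives the identity of \cite{FM,CI},
\[
\int\tr(H_{py}+H_{pp}G_+)\,d\mu=\int\sum_{\lambda_i>0}\lambda_i\,d\mu ,
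\]
where the exponents are counted with multiplicity. This turns \eqref{eq:formula} into \eqref{eq:mech}.

\subsection{Stable points}
Let $d$ be the $1$-Wasserstein distance for the metric $\min\{1,|z-z'|\}$ on $\Omega$. We call $(x,t)$ \emph{stable} if there are $\mu\in\cC$, $a\in(0,1]$ and $C>0$ such that
\begin{equation}\label{eq:stable}
d(m,\mu)\le C\big(J(m)-u(x,t)\big)^a\qquad\text{for all }m\in\cC .
\end{equation}
In that case $\fM(x,t)=\{\mu\}$. The core of the paper is the following statement.

\begin{thm}\label{thm:2}
Assume $(\cC_1)$--$(\cC_2)$ and let $\varphi$ be Lipschitz. Then \eqref{eq:formula} holds at every stable point.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:1} and Corollary \ref{cor}]
By Proposition \ref{prop:prev}, almost every point is stable for a prevalent set of perturbations. Theorem \ref{thm:2} gives \eqref{eq:formula} at these points, and \eqref{eq:rate} allows dominated convergence in $L^q_{\rm loc}$.

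For the corollary, take $\varphi=p\cdot x$. Comparison with a solution of \eqref{eq:cell} shows that $u_\eps\to p\cdot x-t\overline H_\nu(p)$ as $\eps\to0$ with $\nu$ fixed. Now apply \eqref{eq:formula} at one stable point, with $\eps=\eps(\nu)$ small enough.
\end{proof}

\section{The leading term of the error}\label{s3}

\subsection{Upper bound}
We first turn approximate trajectories into closed measures. A \emph{path} is a bounded measurable map $Z=(X,P):[0,T]\to\R^n\times\R^n$ with $|P|\le M$. Jumps are allowed. Let $m_Z$ be its normalized occupation measure on $\Omega$, and put
\begin{gather*}
\cJ(Z):=tA(m_Z)+\varphi\big(x+\tfrac tT(X_T-X_0)\big),\\
\delta_j:=\sup_{s\in[j,j+1]}\Big|X_s-X_j+\int_j^sH_p(Z_r)\,dr\Big|,\qquad\delta(Z):=\frac1T\Big(1+\sum_{j=0}^{T-1}(\delta_j+\delta_j^2)\Big).
\end{gather*}

\begin{lem}[Closing]\label{lem:close}
There is a constant $C_0$ such that every path $Z$ admits $m\in\cC$ with
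\[
d(m_Z,m)+|J(m)-\cJ(Z)|\le C_0\delta(Z).
\]
\end{lem}
\begin{proof}
For $s\in[j,j+1]$ define
\[
Y_s:=X_j-\int_j^sH_p(Z_r)\,dr+(s-j)\Big(X_{j+1}-X_j+\int_j^{j+1}H_p(Z_r)\,dr\Big).
\]
The curve $Y$ is Lipschitz and agrees with $X$ at integer times. On $[j,j+1]$ it satisfies $|Y-X|\le2\delta_j$ and $|\dot Y+H_p(Z)|\le\delta_j$. Extend it to $[T,T+1]$ by a segment of length at most $\sqrt n$ that ends in $X_0+\Z^n$. The normalized occupation measure $m$ of $(Y,L_v(Y,-\dot Y))$ is closed, and $\rho(m)=(Y_0-Y_{T+1})/(T+1)$. The estimate follows because $H_p(Z)$ and $D^2L$ are bounded and $\varphi$ is Lipschitz.
\end{proof}

Hence $e(Z):=\cJ(Z)-u(x,t)+C_0\delta(Z)$ is nonnegative for every path. At a stable point we also have
\begin{equation}\label{eq:pathstable}
d(m_Z,\mu)\le Ce(Z)^a+C_0\delta(Z).
\end{equation}
From now on $Z$ is the optimal diffusion. Its defects $\delta_j$ are Brownian increments multiplied by $\sqrt{2\nu}$. Using also \eqref{eq:control}, \eqref{eq:rescale} and \eqref{eq:rate}, we get
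\begin{equation}\label{eq:near}
\E\,\delta(Z)\le C\sqrt\nu,\qquad\E\,\cJ(Z)=u(x,t)+O(\nu),\qquad\E\,e(Z)\le C\sqrt\nu .
\end{equation}

\begin{lem}[Limit Hessian]\label{lem:limit}
Every sequence in the regime \eqref{eq:regime} has a subsequence along which the law of $Z_\tau$ converges to an average $\mu$ of elements of $\fM(x,t)$, and
\begin{equation}\label{eq:weak}
\E\big[g(Z_\tau)S_{\tau+s}\big]\to\int g\;\Sigma\circ\psi_s\,d\mu\qquad\text{for all }g\in C_b(\Omega),\ s\ge0 .
\end{equation}
Here $\Sigma\in L^2(\mu)$ is a symmetric matrix field, and $G_-\le\Sigma\le G_+$ holds $\mu$-a.e.
\end{lem}
\begin{proof}
A minimizing sequence for $J$ has bounded second moments, so it has a subsequence converging to an element of $\fM(x,t)$. By Lemma \ref{lem:close} and \eqref{eq:near}, $m_Z$ therefore approaches the compact set $\fM(x,t)$ in probability. Since the law of $Z_\tau$ is $\E\,m_Z$, the first assertion follows.

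By Lemma \ref{lem:adj}, $|\E[g(Z_\tau)S_\tau]|^2\le C\,\E g(Z_\tau)^2$. Passing to a further subsequence gives $\Sigma\in L^2(\mu)$ and \eqref{eq:weak} for $s=0$. For fixed $s>0$, \eqref{eq:Z} shows that $|Z_{\tau+s}-\psi_sZ_\tau|\to0$ in probability. Moreover the laws of $\tau$ and $\tau+s$ differ by at most $s/T$ in total variation. With the $L^2$ bound on $S$, this gives
\[
\E[g(Z_\tau)S_{\tau+s}]=\E[g(\psi_{-s}Z_\tau)S_\tau]+o(1).
\]
Now \eqref{eq:weak} follows from the invariance of $\mu$.

Let $Q$ be a bounded continuous symmetric matrix field. The expression
\[
\cR_Q(z,S):=\cR(z,S)-(S-Q)H_{pp}(S-Q)
\]
is affine in $S$, and $\cR_Q\le\cR$. For $g\ge0$, equation \eqref{eq:S} gives the matrix inequality
\[
\E\Big[1_{\{\tau+s\le T\}}\,g(Z_\tau)\Big(S_{\tau+s}-S_\tau-\int_0^s\cR_Q(Z_{\tau+r},S_{\tau+r})\,dr\Big)\Big]\ge0 .
\]
Pass to the limit, and then let $Q\to\Sigma$ in $L^2(\mu)$. For each $s>0$ we obtain
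\[
\Sigma(\psi_sz)-\Sigma(z)\ge\int_0^s\cR(\psi_rz,\Sigma(\psi_rz))\,dr\qquad\mu\text{-a.e.}
\]
By invariance and Fubini's theorem, for a.e.\ $z$ the function $s\mapsto\Sigma(\psi_sz)$ has a version $\Sigma_s$ of locally bounded variation on $\R$ with $d\Sigma_s\ge\cR(\psi_sz,\Sigma_s)\,ds$.

For a Jacobi field $(\xi,\eta)$, put $q(s):=\langle\Sigma_s\xi-\eta,\xi\rangle$. Then \eqref{eq:jac} gives
\[
dq\ge\big\langle H_{pp}(\Sigma_s\xi-\eta),\Sigma_s\xi-\eta\big\rangle\,ds\ge0 .
\]
If $\xi(s+r)=0$ with $r>0$, then $q(s)\le q(s+r)=0$. This means that $\Sigma_s\le G_r(\psi_sz)$. In the same way $\Sigma_s\ge G_{-r}(\psi_sz)$. Letting $r\to\infty$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
Along the subsequence of Lemma \ref{lem:limit}, $k(\eps,\nu)\to\int\tr\Sigma\,d\mu$. This number lies between $\int\tr G_-\,d\mu$ and $\int\tr G_+\,d\mu$. The theorem follows from \eqref{eq:rep}.
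\end{proof}

\subsection{Lower bound}
Now let $(x,t)$ be stable, with measure $\mu$ and exponent $a$. We must show that $\Sigma=G_+$. Put
\[
\Lambda:=\log(1/\nu),\qquad T_1:=\lceil\Lambda^2\rceil,\qquad\alpha:=\frac a{8n+8}.
\]
The \emph{blocks} are the intervals $I_k=[kT_1,(k+1)T_1]$ contained in $[0,T]$. An event holds \emph{with high probability} (w.h.p.) if its probability, which includes the randomness of $\tau$, tends to one. For each fixed $C$, the interval $[\tau,\tau+C\Lambda]$ lies w.h.p.\ in a single block, the \emph{block of $\tau$}.

A continuous path on $I_k$ is \emph{quiet} if $s\mapsto Z_s-\int_{kT_1}^sF(Z_r)\,dr$ has oscillation at most $\sqrt\nu\Lambda^2$ on $I_k$. By \eqref{eq:Z}, Doob's inequality and Lemma \ref{lem:adj}, $Z$ is quiet on the block of $\tau$ with probability $1-O(\Lambda^{-2})$. For a quiet path, Gr\"onwall's inequality gives
\begin{equation}\label{eq:gron}
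|Z_{s'}-\psi_{s'-s}z|\le\big(|Z_s-z|+\sqrt\nu\Lambda^2\big)e^{\beta|s'-s|},\qquad s,s'\in I_k,\ z\in\Omega .
\end{equation}
We write $\MI$ for mutual information. We use its chain rule, the data processing inequality and Pinsker's inequality \cite{Gr}.

Let $n_k\in\Z^n$ be the integer part of $X_{kT_1}$, and let $Z^k:=(X-n_k,P)|_{I_k}$. Cut $\R^n$ into cubes of side $\sqrt\nu$, and let $Q_k$ record the two cubes that contain the endpoints of $(X-n_k)|_{I_k}$. Then $Q_k$ is an integer vector with $\E|Q_k|\le CT_1/\sqrt\nu$, so its entropy is at most $C\Lambda$.

Given $Q_k$, draw a path $W^k$ with the conditional law of $Z^k$, independently of $B$, of $\tau$ and of the other draws. The next lemma says that $W^k$ and $Z^k$ have almost the same occupation measure.

\begin{lem}[Exchange]\label{lem:exch}
For every $1$-Lipschitz $f:\Omega\to[0,1]$,
\[
\frac1T\sum_k\E\Big|\int_{I_k}\big(f(W^k_s)-f(Z_s)\big)\,ds\Big|\le C\nu^{a/2}.
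\]
\end{lem}
\begin{proof}
For a set $E$ of block indices, let $Z^E$ be the path obtained from $Z$ by substituting $W^k+(n_k,0)$ in the interior of $I_k$ for each $k\in E$. Its first component jumps by at most $\sqrt{n\nu}$ at the ends of the blocks. Each $W^k$ has the law of $Z^k$, and so $\E\max_E\delta(Z^E)\le C\sqrt\nu$.

The endpoints $X_0$ and $X_T$ are unchanged, and the action is additive over blocks. Hence $\cJ(Z^E)+\cJ(Z^{E^c})$ does not depend on $E$, and its expectation is $2\E\cJ(Z)$. By \eqref{eq:near}, for any random choice of $E$,
\[
\E\big[e(Z^E)+e(Z^{E^c})\big]\le C\sqrt\nu .
\]
Both terms are nonnegative. So \eqref{eq:pathstable} and Jensen's inequality give $\E\,d(m_{Z^E},m_{Z^{E^c}})\le C\nu^{a/2}$. Finally, let $E$ consist of those $k$ for which the integral in the statement is positive. The left side of the claimed inequality then equals $\E\int f\,d(m_{Z^E}-m_{Z^{E^c}})$.
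\end{proof}

\begin{lem}[Short description]\label{lem:code}
Fix $0<b<\alpha/2$. For small $\nu$ there are random elements $\Gamma_k$, and paths $\widehat Z^k:I_k\to\Omega$ determined by $\Gamma_k$, such that
\begin{itemize}
\item[(1)] $\MI(\Gamma_k;B)\le CbT_1$, with $C$ independent of $b$;
\item[(2)] w.h.p., $|Z-\widehat Z^k|\le C\nu^b$ throughout the block $I_k$ of $\tau$.
\end{itemize}
\end{lem}
\begin{proof}
Put $\varrho:=\nu^\alpha$. Call $I_k$ \emph{good} if $Z^k$ and $W^k$ are quiet and every $Z_s$, $s\in I_k$, is within $3\varrho$ of the range of $W^k$ in $\Omega$. We first show that the block of $\tau$ is good w.h.p.

Cover $\{|p|\le M\}\subset\Omega$ by $C\varrho^{-2n}$ balls of radius $\varrho$ and centers $z_i$, and let $f_i(z):=(2\varrho-|z-z_i|)_+$. Suppose that $Z^k$ is quiet and that some $Z_s$ is farther than $3\varrho$ from the range of $W^k$. Choose $i$ with $|Z_s-z_i|\le\varrho$. Then $f_i$ vanishes along $W^k$. On the other hand, $f_i(Z)\ge\varrho/2$ on a time interval of length $\varrho/C$, because $\sqrt\nu\Lambda^2=o(\varrho)$. By Lemma \ref{lem:exch} and Markov's inequality, this happens on the block of $\tau$ with probability at most
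\[
CT_1\varrho^{-2n-2}\nu^{a/2}=CT_1\nu^{a/4}\to0 .
\]
This proves the claim.

We now describe $Z$ by a few pointers into $W^k$. Put $h_1:=\alpha\Lambda/(2\beta)$ and $s_j:=kT_1+jh_1$. On a good block, for each $s_j\in I_k$ let $t_j'$ be the first time at which $|Z_{s_j}-W^k_{t_j'}|\le3\varrho$. Round it down to a point $t_j$ of the grid $kT_1+\nu^b\Z$. On the other blocks put $t_j=kT_1$. Define
\[
\Gamma_k:=\big(Q_k,W^k,(t_j)_j\big),\qquad\widehat Z^k_{s_j+s}:=\psi_s(W^k_{t_j})\quad\text{for }0\le s<h_1 .
\]
On a good block, apply \eqref{eq:gron} first to $W^k$ and then to $Z$. This gives
\[
|Z_{s_j+s}-\psi_{s+t_j'-t_j}(W^k_{t_j})|\le5\varrho e^{\beta h_1}=5\nu^{\alpha/2}.
\]
The rounding error is a shift along one orbit, so the flow does not amplify it. Indeed, the speed is bounded by conservation of energy, and the shift moves the point by at most $C\nu^b$. This proves (2).

Since $W^k$ is independent of $B$ given $Q_k$, the information $\MI(\Gamma_k;B)$ is at most the entropy of $Q_k$ plus that of $(t_j)_j$. For small $\nu$ this is at most
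\[
C\Lambda+(T_1/h_1+1)\log(T_1\nu^{-b}+1)\le CbT_1 .\qedhere
\]
\end{proof}

We next isolate the unstable component of the noise. By \eqref{eq:pathstable} and \eqref{eq:near}, the law of $Z_\tau$ is within $C\nu^{a/2}$ of $\mu$. So there is a random point $z$ of law $\mu$, which is a function of $Z_\tau$ and of an independent auxiliary variable $U$, such that
\begin{equation}\label{eq:couple}
|Z_\tau-z|\le\nu^{a/4}\qquad\text{w.h.p.}
\end{equation}
Let $\cG$ be the $\sigma$-field generated by $\tau$, $U$ and $B_{\cdot\wedge\tau}$.

For $\gamma\in(0,1]$, let $K_\gamma$ be the set of points of $\operatorname{supp}\mu$ where the Oseledets splitting exists and
\[
|\Pi\,(D\psi_s)^{-1}|\le\gamma^{-1}e^{-\gamma s}\qquad\text{for all }s\ge0 .
\]
By \eqref{eq:osel}, $\mu(K_\gamma)\to1$ as $\gamma\to0$. Fix $\gamma$, write $\Phi_s:=D\psi_s(z)$, and define
\[
\zeta_s:=1_{K_\gamma}(z)\int_0^s\Pi(z)\Phi_r^{-1}\,dN_{\tau+r}.
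\]
The integrand is $\cG$-measurable and $C^1$ in $r$, so this It\^o integral is also a pathwise integral. The process $\zeta$ is a martingale with $\E[\zeta_s\mid\cG]=0$. By Lemma \ref{lem:adj},
\begin{equation}\label{eq:tail}
\|\zeta_s-\zeta_R\|_{L^2}\le C_\gamma e^{-\gamma R},\qquad s\ge R\ge0 .
\end{equation}

\begin{lem}[Two nearby trajectories]\label{lem:two}
Fix $0<b<\alpha/2$. Suppose that $(\tau,U,\wt B)$ has the law of $(\tau,U,B)$, and that $\wt B=B$ on $[0,\tau]$. Define $\wt Z,\wt N,\wt\zeta$ from $\wt B$. Assume that w.h.p.\ $|\wt Z-Z|\le C\nu^b$ in $\Omega$ throughout the block of $\tau$. Then for every $R\ge0$,
\[
\limsup\E|\wt\zeta_R-\zeta_R|\le2C_\gamma e^{-\gamma R}.
\]
\end{lem}
\begin{proof}
Set
\[
j_0:=\lceil12\beta/\gamma\rceil,\qquad c:=\frac b{8\beta j_0},\qquad j_1:=\Big\lceil\frac2{c\gamma}\Big\rceil,\qquad h:=c\Lambda,\qquad s_0:=j_0h .
\]
The integers $j_0<j_1$ do not depend on $\nu$, and
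\begin{equation}\label{eq:par}
e^{\beta s_0}=\nu^{-b/8},\qquad3\beta h\le\gamma s_0/4,\qquad j_1h\ge2\Lambda/\gamma .
\end{equation}

\emph{Step 1: The good event.} Every unit vector $\xi\in\R^{2n}$ has a Lyapunov component with $|\Pi_i\xi|\ge1/(2n)$. Apply \eqref{eq:osel} to this component at the times $h$ and $-h$. We find sets $O_h\subset\operatorname{supp}\mu$ with $\mu(O_h)\to1$, and numbers $\eta_h=o(h)$, such that
\begin{equation}\label{eq:logconv}
|D\psi_h(z')\xi|\,|D\psi_{-h}(z')\xi|\ge e^{-\eta_h}|\xi|^2\qquad\text{for all }z'\in O_h,\ \xi\in\R^{2n}.
\end{equation}
For $j\le j_1$, the laws of $\tau+jh$ and $\tau$ differ by $o(1)$ in total variation. So, by \eqref{eq:couple}, w.h.p.\ each $Z_{\tau+jh}$ with $1\le j<j_1$ is within $\nu^{a/4}$ of some $z_j\in O_h$.

We work on the event where this, \eqref{eq:couple} and the assumed closeness hold, and where $[\tau,\tau+j_1h]$ lies in a block on which both paths are quiet. Its probability tends to one. Let $\Delta_s:=\wt Z_{\tau+s}-Z_{\tau+s}\in\R^{2n}$. It is continuous and $\Delta_0=0$, so $|\Delta_s|\le C\nu^b$ on $[0,j_1h]$. Moreover
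\begin{equation}\label{eq:Delta}
d\Delta_s=\mathsf A_s\Delta_s\,ds+\sqrt{2\nu}\,d(\wt N-N)_{\tau+s},\qquad\mathsf A_s:=\int_0^1DF(Z_{\tau+s}+r\Delta_s)\,dr .
\end{equation}

\emph{Step 2: The separation grows slowly.} The matrix $DF$ is locally Lipschitz, and $b\le a/8$. So \eqref{eq:gron} and \eqref{eq:par} give $|\mathsf A_{jh+s}-DF(\psi_sz_j)|\le C\nu^b$ for $|s|\le h$. Gr\"onwall's inequality, applied to \eqref{eq:Delta} in both time directions, yields
\[
|\Delta_{(j\pm1)h}-D\psi_{\pm h}(z_j)\Delta_{jh}|\le C\nu^be^{2\beta h}|\Delta_{jh}|+C\sqrt\nu\Lambda^2e^{\beta h}.
\]
We also have $|D\psi_{\pm h}(z_j)\Delta_{jh}|\ge e^{-\beta h}|\Delta_{jh}|$. Suppose that $|\Delta_{jh}|\ge\sqrt\nu e^{3\beta h}$. Then the relative error is at most $C\nu^be^{3\beta h}+C\Lambda^2e^{-\beta h}$, which tends to zero. In that case \eqref{eq:logconv} gives
\[
|\Delta_{(j+1)h}|\,|\Delta_{(j-1)h}|\ge\tfrac14e^{-\eta_h}|\Delta_{jh}|^2 .
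\]
Consequently the numbers $d_j:=\log^+\big(|\Delta_{jh}|/(\sqrt\nu e^{3\beta h})\big)$ satisfy
\[
2d_j\le d_{j-1}+d_{j+1}+o(\Lambda)\quad(1\le j<j_1),\qquad d_0=0,\qquad d_{j_1}\le\Lambda/2 .
\]
Since $j_1$ is fixed, it follows that $d_{j_0}\le j_0\Lambda/(2j_1)+o(\Lambda)$. By \eqref{eq:par}, this means
\begin{equation}\label{eq:slow}
|\Delta_{s_0}|\le\sqrt\nu\,e^{\gamma s_0/2+o(\Lambda)}.
\end{equation}

\emph{Step 3: The unstable components agree.} On $[0,s_0]$ we have
\[
|\Delta_s|\le2\sqrt\nu\Lambda^2e^{\beta s},\qquad|\mathsf A_s-DF(\psi_sz)|\le C\nu^b .
\]
Variation of constants in \eqref{eq:Delta} gives
\[
\Phi_{s_0}^{-1}\Delta_{s_0}=\sqrt{2\nu}\int_0^{s_0}\Phi_s^{-1}\,d(\wt N-N)_{\tau+s}+O\big(\sqrt\nu\Lambda^2\nu^be^{2\beta s_0}\big).
\]
The last term is $o(\sqrt\nu)$. Apply $1_{K_\gamma}(z)\Pi(z)$ and use \eqref{eq:slow} to get
\[
|\wt\zeta_{s_0}-\zeta_{s_0}|\le\gamma^{-1}e^{-\gamma s_0/2+o(\Lambda)}+o(1)\to0 .
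\]
Thus $\wt\zeta_{s_0}-\zeta_{s_0}\to0$ in probability. It is bounded in $L^2$, so it also tends to zero in $L^1$. The lemma now follows from \eqref{eq:tail}.
\end{proof}

\begin{lem}[No unstable noise]\label{lem:zero}
For every $s\ge0$, $\E|\zeta_s|\to0$.
\end{lem}
\begin{proof}
Fix $R\ge s$ and $0<b<\alpha/2$. Let $\Gamma$ be the element $\Gamma_k$ of Lemma \ref{lem:code} for the block of $\tau$, and a constant if $\tau$ lies in no block. The function $g_k(r):=\MI(\Gamma_k;B|_{[0,r]})$ is nondecreasing, with values in $[0,CbT_1]$. By the chain rule,
\[
\MI(\Gamma;\zeta_R\mid\cG)\le\frac1T\sum_k\int_{I_k}\big(g_k(r+R)-g_k(r)\big)\,dr\le\frac RT\sum_k\sup g_k\le CbR .
\]

Let $\wt B$ be a conditionally independent copy of $B$ given $(\cG,\Gamma)$. W.h.p., both $Z$ and $\wt Z$ are within $C\nu^b$ of the same path $\widehat Z^k$ on the block of $\tau$. So Lemma \ref{lem:two} applies. By data processing, $\MI(\wt\zeta_R;\zeta_R\mid\cG)\le CbR$.

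Let $\zeta^*$ be a conditionally independent copy of $\zeta_R$ given $\cG$ alone. By Pinsker's inequality, the laws of $(\zeta_R,\wt\zeta_R)$ and $(\zeta_R,\zeta^*)$ differ by at most $C\sqrt{bR}$ in total variation. Both laws have bounded second moments, and $\E[\zeta^*\mid\cG,\zeta_R]=0$. Therefore
\[
\E|\zeta_s|\le\E|\zeta_R|\le\E|\zeta_R-\zeta^*|\le\E|\zeta_R-\wt\zeta_R|+C'_\gamma(bR)^{1/4}.
\]
It follows that $\limsup\E|\zeta_s|\le2C_\gamma e^{-\gamma R}+C_\gamma'(bR)^{1/4}$. The left side depends on neither $b$ nor $R$. Let $b\to0$ and then $R\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
Take a subsequence and a field $\Sigma$ as in Lemma \ref{lem:limit}. By \eqref{eq:couple}, we may replace $g(Z_\tau)$ by $g(z)$ in \eqref{eq:weak}. The law of $z$ is exactly $\mu$, and $S_{\tau+s}$ is bounded in $L^2$. So this version of \eqref{eq:weak} extends by density to all $g\in L^2(\mu)$.

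For $s>0$ and bounded Borel $g$, It\^o's isometry gives
\[
\E\big[g(z)\,\zeta_s\,(B_{\tau+s}-B_\tau)^{\mathsf T}\big]=\int_0^s\E\Big[g(z)1_{K_\gamma}(z)\,\Pi(z)\Phi_r^{-1}\binom I{S_{\tau+r}}\Big]dr .
\]
By Lemma \ref{lem:zero} and \eqref{eq:tail}, $\zeta_s\to0$ in $L^{3/2}$. So the left side tends to zero. Since $g$ and $s$ are arbitrary,
\[
\Pi(z)D\psi_r(z)^{-1}\binom I{\Sigma(\psi_rz)}=0\qquad\text{for a.e. }r>0\text{ and }\mu\text{-a.e. }z\in K_\gamma .
\]
The splitting and $\mu$ are invariant. Hence $\gr\Sigma\subset\ker\Pi$ on a set of measure at least $\mu(K_\gamma)$. Letting $\gamma\to0$, this inclusion holds $\mu$-a.e.

The graph of the symmetric matrix $\Sigma$ is Lagrangian. Taking symplectic orthogonals gives $E^s\subset\gr\Sigma$. The inequalities $G_-\le\Sigma\le G_+$ give $\gr G_+\cap\gr G_-\subset\gr\Sigma$. By \eqref{eq:arnaud}, $\Sigma=G_+$ a.e. Thus every limit point of $k(\eps,\nu)$ equals $\int\tr G_+\,d\mu$, and \eqref{eq:rep} yields \eqref{eq:formula}.
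\end{proof}

\section{An example and optimality of the statement}\label{s4}

The period plays no role in the preceding sections, so they apply to the pendulum.

\begin{proof}[Proof of Theorem \ref{thm:pend}]
Put $b_0(y):=2|\sin(y/2)|$ and $\kappa:=\pi p_0/4\in[0,1]$. Then $H=\frac12(p^2-b_0^2)$, and $\kappa b_0-p_0$ has mean zero. For every $m\in\cC$,
\[
\frac{J(m)-p_0x}t=\frac12\int(p^2+b_0^2-2\kappa b_0p)\,dm\ge\frac{1-\kappa}2\int(p^2+b_0^2)\,dm .
\]
Hence $u=p_0x$. If $\kappa=1$, the minimizers are invariant measures on the separatrix $p=b_0(y)$. So for every $\kappa$ the only minimizer is $\delta_{(0,0)}$. At that point $G_s=\coth s$, and so $G_\pm=\pm1$. If $\kappa<1$, the last display gives \eqref{eq:stable} with $a=1/2$, and Theorem \ref{thm:2} gives the limit $t$.

Now let $\kappa=1$. Let $v$ solve \eqref{eq:cell} with $p=p_0$, and put $q:=p_0+v'$ and $c:=\overline H_\nu(p_0)$. With all integrals taken over $[0,2\pi]$,
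\begin{equation}\label{eq:q}
\tfrac12(q^2-b_0^2)-\nu q'=c,\qquad\int q=\int b_0 .
\end{equation}
We claim that $-C\nu\Lambda^{-1/2}\le c\le0$.

Suppose that $c>0$. Then $q'<0$ at every zero of the periodic function $q$, so $q$ has no zero and is positive. Dividing \eqref{eq:q} by $q$ and using the Cauchy--Schwarz inequality, we get
\[
\int q=\int\frac{b_0^2+2c}q>\frac{(\int b_0)^2}{\int q}=\int q ,
\]
which is absurd. Hence $c\le0$.

For the other inequality we average along a rotation of small energy $E>0$. Put
\[
b:=(b_0^2+2E)^{1/2},\qquad\Theta:=\int b^{-1},\qquad m:=(\Theta b)^{-1}.
\]
Then $\int m=1$, $\int qb\,m=\int b_0b\,m$ and $\int b'm=0$. Integrate \eqref{eq:q} against $m$, integrate by parts, and use
\[
\tfrac12q^2-\nu qb'/b\ge qb-\tfrac12(b+\nu b'/b)^2 .
\]
Since $|b'|\le1$, this gives
\[
c\ge-\frac12\int(b-b_0)^2m-\frac{\nu^2}2\int\Big(\frac{b'}b\Big)^2m\ge-E-\frac{\nu^2}{2\Theta}\int b^{-3}\ge-E-\frac{C\nu^2}{E\log(1/E)} .
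\]
The choice $E=\nu\Lambda^{-1/2}$ proves the claim.

At an extremum of $q$, \eqref{eq:q} gives $q^2\le4$, so $v$ has bounded oscillation. By the comparison principle, $u_\eps-u=-tc+O(\eps)=o(\nu)$.
\end{proof}

\appendix
\section{Prevalence of stability}\label{app}

\begin{prop}\label{prop:prev}
Under the assumptions of Theorem \ref{thm:1}, there is a prevalent set of $(V,\ell)\in C^r(\T^n)\times\R^n$ such that almost every $(x,t)$ is stable for $H+V$ and $\varphi+\ell\cdot x$. If $\varphi$ is convex, the same holds with $\ell=0$ for a prevalent set of $V$.
\end{prop}
\begin{proof}
\emph{Step 1: Second differences.} Fix $(x,t)$. The set $\cC$ does not depend on $(V,\ell)$. So the perturbed value
\[
\mathcal U(V,\ell):=\min_{m\in\cC}\Big\{J(m)-t\int V\,dm+\ell\cdot(x-t\rho(m))\Big\}
\]
is concave and locally Lipschitz. Let $(f_i)$ enumerate the functions
\[
|k|^{-r-n-1}\cos(2\pi k\cdot y),\qquad|k|^{-r-n-1}\sin(2\pi k\cdot y),\qquad k\in\Z^n\setminus\{0\}.
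\]
Then $\sum_i\|f_i\|_{C^r}<\infty$. Let $\mathcal D$ consist of the directions $(f_i,0)$ and the $n$ coordinate directions $(0,e_j)$. Consider the following property of $\omega=(V,\ell)$: there is $K<\infty$ such that
\begin{equation}\label{eq:second}
\mathcal U(\omega+h\xi)+\mathcal U(\omega-h\xi)-2\,\mathcal U(\omega)\ge-Kh^2\qquad\text{for all }\xi\in\mathcal D,\ 0<h\le1 .
\end{equation}

Let $g$ be concave and $\lambda$-Lipschitz on $[-2,2]$. The measure $-g''$ has mass at most $2\lambda$, and
\[
2g(s)-g(s+h)-g(s-h)\le h\,(-g'')\big((s-h,s+h)\big).
\]
By the Hardy--Littlewood maximal inequality, the set of $s\in[-1,1]$ where the left side exceeds $Kh^2$ for some $h\le1$ has measure at most $C\lambda/K$.

Fix any $\omega_0$, and let $\omega=\omega_0+\sum_{\xi\in\mathcal D}s_\xi\xi$, with independent coefficients $s_\xi$ uniform on $[-1,1]$. In the direction $(f_i,0)$, the function $\mathcal U$ is $t\|f_i\|_\infty$-Lipschitz, and these constants are summable. Conditioning on the other coefficients and summing over $\mathcal D$, we see that \eqref{eq:second} fails for a given $K$ with probability at most $C/K$. So the property holds almost surely.

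The property is Borel in $(\omega,x,t)$. By Fubini's theorem, the set of $\omega$ for which it holds at almost every $(x,t)$ is therefore prevalent. The same argument works in $C^r(\T^n)$ alone, with $\ell=0$ and without the directions $(0,e_j)$.

\emph{Step 2: Stability of the projections.} Assume \eqref{eq:second}, and absorb $V$ and $\ell$ into $H$ and $\varphi$. Take $\mu\in\fM(x,t)$ and $m\in\cC$, and let $e\in(0,1]$ satisfy $J(m)-u(x,t)\le e$. Since $d\le1$, it suffices to prove $d(m,\mu)\le Ce^a$.

In \eqref{eq:second}, use $m$ as a competitor for one sign and $\mu$ for the other. With $h=\sqrt e$ this gives
\begin{equation}\label{eq:fourier}
\sup_i\Big|\int f_i\,d(m-\mu)\Big|\le C\sqrt e,\qquad|\rho(m)-\rho(\mu)|\le C\sqrt e .
\end{equation}
Let $f$ be $1$-Lipschitz on $\T^n$. Mollify it at scale $\iota$ and expand in Fourier series. With $a:=1/(2r+4n+4)$ and $\iota:=e^a$, we get
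\begin{equation}\label{eq:proj}
\Big|\int f\,d(m-\mu)\Big|\le C\iota+C\iota^{-r-2n-1}\sqrt e\le Ce^a .
\end{equation}

\emph{Step 3: Stability in phase space.} Choose $p_0\in\partial\overline L(\rho(\mu))$, and put
\[
\mathcal E(m):=A(m)-p_0\cdot\rho(m)+\overline H(p_0).
\]
Then $\mathcal E(\mu)=0$, and $\mathcal E(m)\le C\sqrt e$ by the second estimate in \eqref{eq:fourier}. If $\varphi$ is convex, that estimate is not needed. Indeed, by optimality of $\mu$ we can choose $p_0$ to lie also in $\partial\varphi(x-t\rho(\mu))$, and then $t\mathcal E(m)\le e$.

By Bernard's theorem \cite{Ber}, there is $v\in C^{1,1}(\T^n)$ such that $P(y):=p_0+Dv(y)$ satisfies $H(y,P(y))\le\overline H(p_0)$. Since $m$ is closed,
\[
\mathcal E(m)\ge\int\big[H(y,P)-H(y,p)-H_p(y,p)\cdot(P-p)\big]\,dm\ge\frac\theta2\int|p-P(y)|^2\,dm .
\]
Thus $\mu$ is carried by the graph of the Lipschitz map $P$, and $\int|p-P(y)|\,dm\le Ce^{1/4}$. For a $1$-Lipschitz function $f$ on $\Omega$, apply \eqref{eq:proj} to $y\mapsto f(y,P(y))$. This gives $d(m,\mu)\le Ce^{1/4}+Ce^a\le Ce^a$, which is \eqref{eq:stable}.
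\end{proof}

\end{document}
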